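\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

\title[Unique continuation via the heat flow]{Quantitative unique continuation for spectral subspaces of Schr\"odinger operators via the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

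\begin{abstract}
We give a short, self-contained proof of the scale-free unique continuation estimate of Dicke, Rose, Seelmann, and Tautenhahn for Schr\"odinger operators with singular potentials. It rests on one differential inequality for a Rayleigh quotient of the harmonic oscillator. No Carleman estimates, cut-off functions, or chains of balls are needed, and all constants are explicit.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{quantitative unique continuation estimate} for a Schr\"odinger operator $H=-\Delta+V$ in $L^2(\Lambda)$ says that a function $\psi$ of energy at most $E$ cannot be too small on a given set $S\subset\Lambda$:
\begin{equation}\label{eq:intro}
 \norm{\psi}_{L^2(S)}^2\geq C\norm{\psi}_{L^2(\Lambda)}^2 .
\end{equation}
In control theory and for random operators one needs to know how $C$ depends on $E$, $S$, and $V$, and one needs it to be \emph{scale-free}, that is, uniform in $\Lambda$. Estimates of this kind go back to \cite{LR,JL}. For equidistributed sets $S$ and bounded $V$, scale-free versions were proved for eigenfunctions in \cite{RV}, for short energy intervals in \cite{Klein}, and for all intervals $(-\infty,E]$ in \cite{NTTV1,NTTV2}. Singular potentials were treated for short intervals in \cite{KT}. Finally, Dicke, Rose, Seelmann, and Tautenhahn \cite{DRST} obtained \eqref{eq:intro} for all $E$ and all potentials that map $H^1(\Lambda)$ into $L^2(\Lambda)$.

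Their proof lifts $\psi$ to a solution of an elliptic equation in one more variable. It adapts two Carleman estimates from the literature and inserts them into the interpolation and chaining argument of \cite{NTTV2}. Such a lifting is also the starting point of recent work on unbounded potentials, see \cite{LT}.

This note gives a direct proof of the theorem of \cite{DRST}. We let $\psi$ evolve under $\e^{tH}$ for a time of order $1/K$, where $K$ is the size of the exponent we aim for, and we measure the solution with a Gaussian centred at one of the balls of $S$. In similarity variables the generator is the harmonic oscillator plus a perturbation, and the Rayleigh quotient of the oscillator is almost monotone. Its kinetic part absorbs the singular potential, and its potential part confines the weighted mass to the ball. Summing over the balls ends the proof.

The tools are known, and the contribution lies in their combination. Monotonicity of Rayleigh quotients is the classical approach to backward uniqueness \cite{AN,BT}, and the Gaussian version is Poon's frequency function \cite{Poon}. Starting from a narrow Gaussian and passing to a ball by a second moment bound is due to Escauriaza, Fern\'andez, and Vessella \cite{EFV}. Similarity variables, on a time interval adapted to the size of the coefficients, are used by Camliyurt and Kukavica \cite{CK} and by Kukavica and Le \cite{KL} to bound orders of vanishing and to observe solutions at a fixed time; \cite{KL} allows $L^p$-coefficients. Closest in aim are the following works. Bardos and Phung \cite{BP} and Phung \cite{Phung} derive spectral inequalities from Gaussian logarithmic convexity. For the Dirichlet Laplacian on a bounded convex domain and a ball of radius $\delta$, \cite[Theorem~1.1]{Phung} gives $1/C=4\exp(C_\eta\delta^{-\eta}\sqrt E)$ for each $\eta\in(0,1)$. Duan, Wang, and Zhang \cite{DWZ} use a frequency function with cut-offs to prove observability from equidistributed sets for heat equations on $\RR^d$ with bounded potentials. Here we work with uncut Gaussians on all of $\RR^d$ and localize only through their sum. This removes the cut-off errors and yields the dependence on $\delta$, $E$, and $V$ found in \cite{DRST}.

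Section~\ref{sec:result} states the theorem, and Section~\ref{sec:appl} records the forms in which it is applied. Section~\ref{sec:pot} removes the boundary by reflection. The frequency estimate is proved in Section~\ref{sec:freq} and the theorem in Section~\ref{sec:ucp}. A routine differentiability statement is checked in Appendix~\ref{sec:app}.

\section{The main result}\label{sec:result}

Let $\Lambda=(a_1,b_1)\times\dots\times(a_d,b_d)$ with $-\infty\leq a_i<b_i\leq\infty$. In each coordinate with $(a_i,b_i)\neq\RR$ we impose Dirichlet, Neumann, or, if the interval is bounded, periodic boundary conditions. Let $\cQ$ be the space of functions in $H^1(\Lambda)$ whose traces vanish on the Dirichlet faces and agree on opposite periodic faces. Let $-\Delta_\Lambda$ be the self-adjoint operator of the form $\norm{\nabla v}_{L^2(\Lambda)}^2$ on $\cQ$.

As in \cite{DRST}, a measurable $V\colon\Lambda\to\RR$ is \emph{admissible} if $Vv\in L^2(\Lambda)$ for all $v\in H^1(\Lambda)$. By the closed graph theorem there are then $\lambda_1,\lambda_2\geq0$ with
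\begin{equation}\label{eq:adm}
 \norm{Vv}_{L^2(\Lambda)}^2\leq\lambda_1\norm{\nabla v}_{L^2(\Lambda)}^2+\lambda_2\norm{v}_{L^2(\Lambda)}^2,\qquad v\in H^1(\Lambda).
\end{equation}
Since $\norm{\nabla v}^2\leq\norm{\Delta_\Lambda v}\norm{v}$ on $\cD(\Delta_\Lambda)$, the Kato--Rellich theorem shows that $H=-\Delta_\Lambda+V$ is self-adjoint on $\cD(\Delta_\Lambda)$, and that the graph norms of $H$ and $\Delta_\Lambda$ are equivalent. We write $P_H(E)$ for the spectral projection onto $(-\infty,E]$ and put $E_+=\max\{0,E\}$.

Fix $G>0$ and $\delta\in(0,G/2)$. A \emph{cell} is a cube $j+(-G/2,G/2)^d$, $j\in(G\ZZ)^d$, that is contained in $\Lambda$. We assume that there is at least one cell. In every cell choose a ball $B(z,\delta)$, let $Z$ be the set of the centres, and put $S_\delta=\bigcup_{z\in Z}B(z,\delta)$.

\begin{theorem}\label{thm:main}
Let $V$ satisfy \eqref{eq:adm}, let $E\in\RR$, and set
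\[
 K=\max\bigl\{4,\ G^2\lambda_1,\ G^{4/3}\lambda_2^{1/3},\ G\sqrt{E_+}\bigr\}.
\]
Then every $\psi\in\Ran P_H(E)$ satisfies
\begin{equation}\label{eq:main}
 \norm{\psi}_{L^2(S_\delta)}^2\geq\Bigl(\frac{\delta}{20\sqrt d\,G}\Bigr)^{120dK}\norm{\psi}_{L^2(\Lambda)}^2 .
\end{equation}
In particular, with $N=480d\log_2(40\sqrt d)$,
\begin{equation}\label{eq:DRST}
 \norm{\psi}_{L^2(S_\delta)}^2\geq(\delta/G)^{N(1+G^2\lambda_1+G^{4/3}\lambda_2^{1/3}+G\sqrt{E_+})}\norm{\psi}_{L^2(\Lambda)}^2 .
\end{equation}
\end{theorem}

Inequality \eqref{eq:DRST} is \cite[Theorem~2.1]{DRST}, now with a value for $N$. With $\lambda_1=0$ and $\lambda_2=\norm{V}_\infty^2$ it covers bounded potentials. We have made no attempt to optimize the numerical constants.

\section{Applications}\label{sec:appl}

The applications in \cite[Section~3]{DRST} depend on the statement of the theorem and not on its proof, so we only note the explicit input they now receive. Put $\Theta=20\sqrt d\,G/\delta$.

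\subsection{Control theory}
By \eqref{eq:main}, all $\psi\in\Ran P_H(E)$ satisfy
\[
 \norm{\psi}_{L^2(\Lambda)}^2\leq \Theta^{120d(4+G^2\lambda_1+G^{4/3}\lambda_2^{1/3})}\,\e^{120dG(\ln\Theta)\sqrt{E_+}}\,\norm{\psi}_{L^2(S_\delta)}^2 .
\]
This is the form from which the cost of null-controlling the heat equation from $S_\delta$ is estimated.

\subsection{Random Schr\"odinger operators}
If $U$ is a bounded function with $U\geq\mathbf 1_{S_\delta}$, then \eqref{eq:main} gives $P_H(E)UP_H(E)\geq\Theta^{-120dK}P_H(E)$. Such bounds lead to eigenvalue lifting and to Wegner estimates.

\section{Extension of admissible potentials}\label{sec:pot}

The substitution $x\mapsto Gx$ replaces $V$ by $G^2V(G\,\cdot)$ and $(G,\delta,E,\lambda_1,\lambda_2)$ by $(1,\delta/G,G^2E,G^2\lambda_1,G^4\lambda_2)$. It leaves $K$ unchanged. \emph{From now on we therefore take $G=1$.} Then all sides of $\Lambda$ have length at least $1$, and $\lambda_1\leq K$, $\lambda_2\leq K^3$, $E\leq K^2$.

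We pass to $\RR^d$ by the usual reflections, as in \cite{NTTV2,DRST}. Let $\Gamma$ be the group generated by the reflections in the Dirichlet and Neumann faces and by the translations by $b_i-a_i$ in the periodic directions. The sets $\gamma\Lambda$, $\gamma\in\Gamma$, tile $\RR^d$. Let $\chi\colon\Gamma\to\{\pm1\}$ be the homomorphism that equals $-1$ on the Dirichlet reflections and $1$ on the other generators. For $v\in L^2(\Lambda)$ define
\[
 \tilde v(\gamma x)=\chi(\gamma)v(x),\qquad V(\gamma x)=V(x),\qquad x\in\Lambda,\ \gamma\in\Gamma .
\]
Applying \eqref{eq:adm} on each tile and summing, we get
\begin{equation}\label{eq:admK}
 \norm{V\varphi}_{L^2(\RR^d)}^2\leq K\norm{\nabla\varphi}_{L^2(\RR^d)}^2+K^3\norm{\varphi}_{L^2(\RR^d)}^2,\qquad\varphi\in H^1(\RR^d).
\end{equation}
Let $X$ be the space of $w\in H^2_{\loc}(\RR^d)$ with finite norm $\sup_x\norm{w}_{H^2(B(x,1))}$.

\begin{lemma}\label{lem:ext}
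\begin{enumerate}[(a)]
\item The map $v\mapsto\tilde v$ is bounded from $\cD(\Delta_\Lambda)$, with the graph norm, to $X$, and $(-\Delta+V)\tilde v=\widetilde{Hv}$.
\item For $v\in L^2(\Lambda)$ and $0<t\leq1/4$,
\[
 \e^{-d/t}\norm{v}_{L^2(\Lambda)}^2\leq\sum_{z\in Z}\int_{\RR^d}\abs{\tilde v(x)}^2\e^{-\abs{x-z}^2/(4t)}\dd x\leq\e^{2d}\norm{v}_{L^2(\Lambda)}^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $v\in\cQ$, the traces of $\tilde v$ match on the common faces of the tiles, so $\tilde v\in H^1_{\loc}(\RR^d)$. For $\varphi\in C_c^\infty(\RR^d)$, the function $\Phi=\sum_\gamma\chi(\gamma)\varphi\circ\gamma$ satisfies $\Phi\circ\gamma=\chi(\gamma)\Phi$, and only finitely many terms are non-zero on $\Lambda$. Hence $\Phi|_\Lambda\in\cQ$ and
\[
 \int_{\RR^d}\nabla\tilde v\cdot\nabla\varphi=\int_\Lambda\nabla v\cdot\nabla\Phi=-\int_\Lambda(\Delta_\Lambda v)\Phi=-\int_{\RR^d}\widetilde{\Delta_\Lambda v}\,\varphi .
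\]
Thus $\Delta\tilde v=\widetilde{\Delta_\Lambda v}$. A ball of radius $2$ meets at most $5^d$ tiles. The claim now follows from interior regularity \cite[Section~6.3.1]{Evans}: if $w\in H^1_{\loc}$ and $\Delta w\in L^2_{\loc}$, then $\norm{w}_{H^2(B(x,1))}\leq C_d(\norm{w}_{L^2(B(x,2))}+\norm{\Delta w}_{L^2(B(x,2))})$.

(b) The sum equals $\int_\Lambda\abs{v}^2\rho$ with $\rho(x)=\sum_{\gamma\in\Gamma}\sum_{z\in Z}\e^{-\abs{x-\gamma z}^2/(4t)}$. The closed cells fill a box that misses less than one unit at either end of each side of $\Lambda$. So every $x\in\Lambda$ is within distance $2\sqrt d$ of $Z$, and $\rho(x)\geq\e^{-d/t}$.

The points $\gamma z$ lie in pairwise disjoint unit cubes, namely the images of the cells. For $y$ in the cube containing $\gamma z$ we have $\abs{x-y}^2\leq2\abs{x-\gamma z}^2+2d$, and so $\e^{-\abs{x-\gamma z}^2/(4t)}\leq\e^{d}\e^{-\abs{x-y}^2/2}$. Integrating in $y$ over this cube and summing gives $\rho(x)\leq\e^d(2\pi)^{d/2}\leq\e^{2d}$.
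\end{proof}

\section{A frequency estimate with an admissible potential}\label{sec:freq}

In this section $K\geq4$, and $V$ is a potential on $\RR^d$ satisfying \eqref{eq:admK}. Let $I\subset(0,1/K]$ be a compact interval, and let $u\in C^1(I;X)$ satisfy
\begin{equation}\label{eq:heat}
 \partial_tu=(-\Delta+V)u,\qquad u(t)\neq0\quad\text{for all }t\in I .
\end{equation}
For $z\in\RR^d$ set
\[
 h_z(t)=\int_{\RR^d}\abs{u(x,t)}^2\e^{-\abs{x-z}^2/(4t)}\dd x>0 .
\]
The hypotheses are invariant under translations, so in the proofs we take $z=0$ and write $h=h_0$. Norms and inner products without subscript are those of $L^2(\RR^d)$.

\subsection{Almost monotonicity}
The following lemma is a version of Poon's monotonicity formula in the variables of \cite{CK}.

\begin{lemma}\label{lem:freq}
There is a function $m\colon I\to[K,\infty)$ such that
\begin{enumerate}[(a)]
\item $m(t_1)\leq\sqrt{\e}\,m(t_2)$ whenever $t_1\leq t_2$;
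\item $m(t)-2K\leq t\,h'(t)/h(t)\leq3m(t)$;
\item $\int_{\RR^d}\abs{x}^2\abs{u(x,t)}^2\e^{-\abs{x}^2/(4t)}\dd x\leq16\,t\,m(t)h(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
 F(y,t)=u(\sqrt t\,y,t),\qquad f=t^{d/4}\e^{-\abs{y}^2/8}F,\qquad W(y,t)=tV(\sqrt t\,y).
\]
Then $h=\norm{f}^2$. The Gaussian factor justifies the differentiations and integrations by parts below, see Lemma~\ref{lem:reg}. The chain rule gives $t\partial_tF=(-\Delta+\frac y2\cdot\nabla+W)F$. Passing from $F$ to $f$ replaces $\nabla$ by $\nabla+y/4$ and $t\partial_t$ by $t\partial_t-d/4$, so that
\begin{equation}\label{eq:osc}
 t\partial_tf=Af+Wf,\qquad A=-\Delta+\abs{y}^2/16 .
\end{equation}
Define
\[
 n=\frac{\langle Af,f\rangle}{\norm{f}^2}=\frac{\norm{\nabla f}^2+\norm{yf}^2/16}{\norm{f}^2},\qquad m=n+K .
\]
Part (c) is just $\norm{yf}^2\leq16m\norm{f}^2$ in the variable $x=\sqrt t\,y$.

Applying \eqref{eq:admK} to $\varphi(x)=f(x/\sqrt t,t)$ and using $tK\leq1$, we obtain
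\begin{equation}\label{eq:W}
 \norm{Wf}^2\leq tK\norm{\nabla f}^2+t^2K^3\norm{f}^2\leq tKm\norm{f}^2 .
\end{equation}
By \eqref{eq:osc}, $th'=2nh+2\re\langle Wf,f\rangle$. Hence $\abs{th'/h-2n}\leq2\sqrt m\leq m$, because $m\geq4$. This proves (b).

For (a), let $r=Af-nf$. Then $r$ is orthogonal to $f$, and $t\partial_tf=r+nf+Wf$. The quotient rule gives
\[
 t\,m'\norm{f}^2=2\re\langle t\partial_tf,r\rangle=2\norm{r}^2+2\re\langle Wf,r\rangle\geq-\tfrac12\norm{Wf}^2 .
\]
With \eqref{eq:W} this becomes $m'\geq-Km/2$. So $\e^{Kt/2}m(t)$ is non-decreasing, and (a) follows since $I\subset(0,1/K]$.
\end{proof}

\subsection{Observation from one ball}
For $\delta\in(0,1/2)$ we fix
\begin{equation}\label{eq:param}
 T=\frac1{2K},\qquad M=20dK,\qquad\eps=\frac{\delta^2}{32M},\qquad I=[\eps,2T].
\end{equation}
Note that $T/\eps=320d/\delta^2$ does not depend on $K$. This is why the exponent in Theorem~\ref{thm:main} is linear in $K$.

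\begin{proposition}\label{prop:ball}
If $u\in C^1(I;X)$ satisfies \eqref{eq:heat}, then for every $z\in\RR^d$,
\[
 h_z(T)\leq\e^{-6dK}h_z(2T)+2(T/\eps)^{3M}\norm{u(\eps)}_{L^2(B(z,\delta))}^2 .
\]
\end{proposition}

\begin{proof}
We may assume $h(2T)\leq\e^{6dK}h(T)$, since otherwise the first term on the right suffices. By the mean value theorem for $\ln h$ as a function of $\ln t$, there is $t_*\in(T,2T)$ with $t_*h'(t_*)/h(t_*)\leq6dK/\ln2\leq9dK$. Lemma~\ref{lem:freq}\,(b) gives $m(t_*)\leq11dK$, and then (a) gives
\[
 m\leq11\sqrt{\e}\,dK\leq M\qquad\text{on }[\eps,T].
\]
Integrating the upper bound in (b), we get $h(T)\leq(T/\eps)^{3M}h(\eps)$. By (c),
\[
 \int_{\abs{x}\geq\delta}\abs{u(x,\eps)}^2\e^{-\abs{x}^2/(4\eps)}\dd x\leq\frac{16\eps M}{\delta^2}\,h(\eps)=\frac12h(\eps).
\]
Hence $h(\eps)\leq2\norm{u(\eps)}_{L^2(B(0,\delta))}^2$, and the claim follows.
\end{proof}

\section{Unique continuation with singular potentials}\label{sec:ucp}

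It remains to sum Proposition~\ref{prop:ball} over the balls.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $G=1$. By \eqref{eq:adm} and $K\geq4$, every $v\in\cD(H)$ of norm one satisfies
\[
 \langle Hv,v\rangle\geq\norm{\nabla v}^2-K^{1/2}\norm{\nabla v}-K^{3/2}\geq-K/4-K^{3/2}\geq-K^2,
\]
with norms in $L^2(\Lambda)$. Since also $E\leq K^2$, the restriction of $H$ to $\Ran P_H(E)$ is a bounded operator of norm at most $K^2$.

Let $\psi\in\Ran P_H(E)$ with $\norm{\psi}_{L^2(\Lambda)}=1$. With the parameters \eqref{eq:param}, put $v(t)=\e^{(t-\eps)H}\psi$. This curve is smooth in the graph norm of $H$ and never vanishes. Moreover,
\[
 v(\eps)=\psi,\qquad\norm{v(T)}_{L^2(\Lambda)}^2\geq\e^{-K},\qquad\norm{v(2T)}_{L^2(\Lambda)}^2\leq\e^{2K}.
\]
By Lemma~\ref{lem:ext}\,(a), $u(t)=\widetilde{v(t)}$ belongs to $C^1(I;X)$ and satisfies \eqref{eq:heat}. As $2T\leq1/4$, Lemma~\ref{lem:ext}\,(b) gives
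\[
 \sum_{z\in Z}h_z(T)\geq\e^{-2dK-K}\geq\e^{-3dK},\qquad\sum_{z\in Z}h_z(2T)\leq\e^{2d+2K}\leq\tfrac12\e^{3dK}.
\]
The balls $B(z,\delta)$, $z\in Z$, are disjoint and lie in $\Lambda$. Summing Proposition~\ref{prop:ball} over $z\in Z$ therefore yields
\[
 \e^{-3dK}\leq\tfrac12\e^{-3dK}+2\,(320d/\delta^2)^{60dK}\norm{\psi}_{L^2(S_\delta)}^2 .
\]
Since $4\e^{3dK}\leq\e^{4dK}\leq(5/4)^{60dK}$, we conclude that
\[
 \norm{\psi}_{L^2(S_\delta)}^2\geq\bigl(\delta^2/(400d)\bigr)^{60dK},
\]
which is \eqref{eq:main}. Finally, $\delta<1/2$ implies $\delta/(20\sqrt d)\geq\delta^{\log_2(40\sqrt d)}$, and $K\leq4(1+\lambda_1+\lambda_2^{1/3}+\sqrt{E_+})$. This gives \eqref{eq:DRST}.
\end{proof}

\begin{remark}
The exponents in the theorem can be read off from the proof. On a time interval of length $1/K$, the lower bound for the sum of the Gaussians costs a factor $\e^{O(K)}$. The flow costs no more than this if $E\leq K^2$. The potential changes the frequency $m$ by at most a constant factor if $\lambda_1\leq K$ and $\lambda_2\leq K^3$.
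\end{remark}

\appendix

\section{Remarks on similarity variables}\label{sec:app}

Let $F$, $f$, and $A$ be as in the proof of Lemma~\ref{lem:freq}.

\begin{lemma}\label{lem:reg}
The function $(1+\abs{y}^2)f$ belongs to $H^2(\RR^d)$ for each $t\in I$, and it is continuously differentiable in $t$ with values in $H^1(\RR^d)$. Consequently, $\norm{f}^2$ and $\langle Af,f\rangle$ are continuously differentiable, with derivatives $2\re\langle\partial_tf,f\rangle$ and $2\re\langle\partial_tf,Af\rangle$.
\end{lemma}

\begin{proof}
For $w\in H^2_{\loc}$, the map $a\mapsto w(a\,\cdot)$, $a>0$, is continuously differentiable with values in $H^1_{\loc}$, with derivative $y\cdot(\nabla w)(ay)$. In integrated form this is clear for smooth $w$, and it extends by density. Hence $F\in C^1(I;H^1_{\loc})$, and the chain rule holds.

Since $u$ and $\partial_tu$ are bounded in $X$, the norms $\norm{F}_{H^2(B(0,R))}$ and $\norm{\partial_tF}_{H^1(B(0,R))}$ grow at most polynomially in $R$, uniformly on $I$. After multiplication by $(1+\abs{y}^2)\e^{-\abs{y}^2/8}$, the contribution of $\{\abs{y}>R\}$ to the corresponding norms on $\RR^d$ thus tends to zero as $R\to\infty$, uniformly on $I$. This proves the first statement. For the second, differentiate $\langle Af,f\rangle=\norm{\nabla f}^2+\norm{yf}^2/16$ and integrate by parts once.
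\end{proof}

\end{document}
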